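\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[ruled]{algorithm2e}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Globally Optimal Stochastic Coordinated Beamforming: An Approximation Scheme and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic coordinated beamforming (SCB) minimizes the transmit power of a cooperative network under a joint outage constraint. Shi, Zhang and Letaief proposed a difference-of-convex (DC) algorithm for this problem. Their guarantee is local unless the problem is convex, and it needs convergent iterates, Slater's condition and infinitely many samples. We give an algorithm with a \emph{global} guarantee that needs none of these assumptions. For every channel distribution, it uses finitely many samples and meets the exact SINR targets with outage probability at most $\epsilon+\delta$, while exceeding the optimal power and the power budgets by a factor of at most $1+\eta$. Its running time is polynomial in the number of radio units, the peak SNR and $1/\eta$ once three parameters are fixed: the number of users, the size of the largest cluster of statistically dependent antennas, and $\delta$. We prove that the problem becomes NP-hard if any one of the three is left free, in the first two cases even for Gaussian channels. The main tool is an approximation scheme for quadratic chance constraints on sums of arbitrary independent lattice vectors, which does not relax the constraints inside the probability.
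\end{abstract}

\section{Introduction}
\IEEEPARstart{J}{oint} transmission from many radio access units (RAUs) saves power, but the gain depends on channel state information (CSI) that is never exact. A natural design rule asks that all users reach their signal-to-interference-plus-noise ratio (SINR) targets with probability at least $1-\epsilon$. Shi, Zhang and Letaief \cite{SZL} studied the resulting SCB problem for a general channel distribution. They sought an optimal solution against which faster heuristics could be measured.

Their main theorem \cite[Theorem 3]{SZL} concerns a stochastic DC algorithm. It assumes that the iterates converge and that the limit satisfies Slater's condition. It asserts that the limit is globally optimal when the problem is convex, and locally optimal otherwise. The sampled subproblems become exact only as the sample size tends to infinity \cite[Theorem 4]{SZL}.

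A benchmark, however, should approach the global optimum, and one would like to compute it in polynomial time for every network and every distribution. In this paper we show that this is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and we identify three obstacles. We then give a different algorithm, which approaches the global optimum for every distribution and runs in polynomial time when these obstacles are absent.

\subsection{Related Works}
Convex restrictions of outage constraints, such as those in \cite{WSCMC}, produce feasible beamformers without a bound on the excess power. The DC approach goes back to Hong, Yang and Zhang \cite{HYZ}. Cui, Liu and Pang \cite{CLP} extended it to nonconvex and nonsmooth constraint functions and proved asymptotic stationarity. For sampled problems with convex constraint functions, Wang \emph{et al.} \cite{WJKB} proved convergence of the whole sequence to a Karush--Kuhn--Tucker point, with an iteration bound; see \cite{LJJ} for a recent penalty method. These guarantees are local. Global solutions of sampled problems are statistically consistent \cite{LA}, but the general methods for computing them take exponential time. Li, Chang and Chi \cite{LCC} proved NP-hardness of outage-constrained beamforming in interference channels, where each beam is confined to one transmitter.

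The closest algorithmic results concern a single linear chance constraint with independent coefficients. Li and Yuan \cite{LY} combined Poisson approximation with dynamic programming over ``signatures'', and we adopt this plan. Their scheme allows arbitrary nonnegative summands but relaxes the threshold by a constant factor. Daskalakis \emph{et al.} \cite{DDDMS} and De \cite{De} keep the threshold exact for special families of distributions. SCB involves several indefinite quadratic constraints on a vector sum whose terms can cancel. We know of no earlier polynomial-time approximation scheme for it.

\subsection{Contributions}
\begin{enumerate}
\item We give an algorithm that approximates the \emph{global} optimum of SCB to any accuracy, for every distribution, with finitely many samples (Theorem \ref{thm:main}). For a fixed number of users, cluster size and outage tolerance, its running time is polynomial in the network size and the peak SNR. As the tolerances shrink, its outputs approach the set of global optima almost surely (Corollary \ref{cor:conv}). For Gaussian channels, the time is also polynomial in the inverse outage tolerance (Proposition \ref{prop:gauss}).
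\item The algorithm rests on a scheme for quadratic chance constraints on sums of arbitrary independent lattice vectors (Theorem \ref{thm:list}). The new step is a change of coordinates in which the sum consists of boundedly many large jumps and a part of bounded variance, and yet is unlikely to lie near any given quadric.
\item We prove that each of the three parameters has to be fixed (Theorem \ref{thm:hard}).
\end{enumerate}

\subsection{Organization}
Section II states the model and the notion of optimality. Section III develops the algorithm, Section IV gives the lower bounds, and Section V concludes. The longer proofs are in the appendices.

\section{System Model and Problem Formulation}
We use the model of \cite{SZL}. There are $L$ RAUs, of which the $l$-th has $N_l$ antennas and power budget $P_l>0$, and $K$ single-antenna users. Let $\bh_{kl},\bv_{lk}\in\mathbb{C}^{N_l}$ be the channel and the beamformer between RAU $l$ and user $k$. Stacking over $l$ gives $\bh_k$ and $\bv_k$, and stacking over $k$ gives $\bh$ and $\bv$. User $k$ has noise power $\sigma_k^2>0$, target $\gamma_k>0$, and SINR
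\[
\Gamma_k(\bv,\bh_k)=\frac{|\bh_k^{\sf H}\bv_k|^2}{\sum_{i\ne k}|\bh_k^{\sf H}\bv_i|^2+\sigma_k^2}.
\]
The power budgets define the set $\mathcal V=\{\bv:\sum_k\|\bv_{lk}\|^2\le P_l,\ \forall l\}$.

\subsection{Stochastic Modeling of CSI Uncertainty}
The distribution of $\bh$ is arbitrary, and the algorithm may draw independent samples from it. Two parameters of the distribution affect the running time.

\subsubsection{Cluster Size}
We are given a partition of the RAUs into \emph{clusters}, such that the channels of different clusters are mutually independent. Within a cluster, any dependence among antennas and users is allowed. Let $n$ be the largest number of antennas in a cluster. Every distribution is covered by taking a single cluster. If the errors are independent across RAUs, then $n=\max_lN_l$.

\subsubsection{Peak SNR}
For an outage tolerance $\delta\in(0,1)$, we are given a number $\rho\ge1$ such that
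\begin{equation}\label{eq:rho}
\Pr\left\{P_l\|\bh_{kl}\|^2\le\rho\,\sigma_k^2\min\{1,\gamma_k\},\ \forall k,l\right\}\ge1-\delta/5 .
\end{equation}
Such a number always exists. By Markov's inequality, one may take the maximum of $1$ and $5KL/\delta$ times the largest mean of $P_l\|\bh_{kl}\|^2/(\sigma_k^2\min\{1,\gamma_k\})$. Alternatively, the largest such ratio seen in $O(\delta^{-1}\log(e/\beta))$ samples serves with probability at least $1-\beta$.

\subsection{Stochastic Coordinated Beamforming with a Global Guarantee}
Write $\Phi(\bv)=\Pr\{\Gamma_k(\bv,\bh_k)\ge\gamma_k,\ \forall k\}$. For $\epsilon\in(0,1)$, the SCB problem is
\[
\mathscr P_{\rm SCB}:\quad \mathop{\rm minimize}_{\bv\in\mathcal V}\ \|\bv\|^2\quad{\rm subject~to}\quad\Phi(\bv)\ge1-\epsilon .
\]
For each $\bh$, the beamformers meeting all targets form a closed set. By Fatou's lemma, $\Phi$ is upper semicontinuous. Hence the optimal value $\OPT$ is attained if the problem is feasible. Otherwise we put $\OPT=+\infty$.

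\begin{definition}[Global Accuracy]
An algorithm solves $\mathscr P_{\rm SCB}$ with accuracy $(\delta,\eta)$ if it either correctly declares the problem infeasible or returns $\bv$ with
\begin{equation}\label{eq:acc}
\Phi(\bv)\ge1-\epsilon-\delta,\qquad \sum_k\|\bv_{lk}\|^2\le(1+\eta)P_l\ \ \forall l,\qquad \|\bv\|^2\le(1+\eta)\OPT .
\end{equation}
\end{definition}
If a feasible output is required, one applies the algorithm with $\epsilon-\delta$ and $P_l/(1+\eta)$. The power is then compared with the optimum of that tightened problem.

\subsubsection{Problem Analysis}
Local optimality gives no bound of the form (\ref{eq:acc}). Take one user with $\gamma_1=\sigma_1=1$, two single-antenna RAUs with large budgets, and $\epsilon=1/2$. Let $\bh$ equal $(1,0)$ or $(0,\theta)$ with equal probability, where $0<\theta<1$. Then $\bv=(0,1/\theta)$ is a local minimum, and its power is $\theta^{-2}\OPT$.

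Exhaustive search avoids local minima but takes time exponential in $L$. To do better, we use the fact that the SINRs depend only on the $K^2$ numbers $\bh_k^{\sf H}\bv_i$, and that these are sums of independent contributions from the clusters.

\section{Global Approximation Algorithm}
We first solve a discrete selection problem and then reduce SCB to it. Below, $|\cdot|$ is the Euclidean norm, and $\|Q\|$ is the operator norm of a matrix $Q$.

\subsection{Selection under Quadratic Chance Constraints}
A \emph{quadratic set} in $\R^D$ is a set $\{z:q(z)\ge0\}$, where $q$ is a real polynomial of degree at most two. For an integer $B\ge1$, let $\Lambda(B)=\mathbb Z^D\cap[-B,B]^D$.

Each index $l=1,\dots,L$ has a finite nonempty menu $\mathcal A_l$. An option $a\in\mathcal A_l$ has a real cost and a random vector $X_{l,a}\in\Lambda(B)$, whose probabilities are given multiples of $1/M$. A \emph{selection} $\mathbf a=(a_1,\dots,a_L)$ has total cost $w(\mathbf a)$ and sum $S_{\mathbf a}=\sum_lX_{l,a_l}$, with independent summands.

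We need three lemmas. Put
\[
\Theta(y)=\frac{yy^{\sf T}}{1+|y|^2}.
\]
The first lemma chooses coordinates. Its equation is that of an M-estimator of scatter \cite{KT}.

\begin{lemma}[Normalization]\label{lem:norm}
Let $R,s>0$. Let $\nu$ be a finite measure with finite support in $\R^D$, such that $\nu(\{se_j,-se_j\})\ge2R$ for each standard basis vector $e_j$. Then some invertible matrix $T$ satisfies $\int\Theta(Ty)\,d\nu(y)=RI$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:norm}.
\end{IEEEproof}

In such coordinates a sum rarely lies near a quadric, however different the scales of its summands are. The proof uses decoupling, as in \cite{CTV}.

\begin{lemma}[Anti-Concentration near a Quadric]\label{lem:anti}
Let $Z=\sum_lY_l$ be a finite sum of independent, finitely supported vectors in $\R^D$. Let $Y_l'$ be independent copies, and suppose that $\sum_l\E\Theta(Y_l-Y_l')=RI$ with $R\ge4D$. Let $q$ be a nonconstant polynomial of degree at most two, whose quadratic part has symmetric matrix $Q$. For $t\ge1$,
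\[
\Pr\left\{|q(Z)|\le t\left(|\nabla q(Z)|+\|Q\|\right)\right\}\le C(D,t)R^{-1/8}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:anti}.
\end{IEEEproof}

The third lemma is the halfspace container lemma of Braverman, Kol, Moran and Saxena \cite{BKMS}, in the form that we need. We repeat their argument for completeness.

\begin{lemma}[Inner Approximation]\label{lem:cont}
Let $\kappa>0$, and let $\mu$ be a finitely supported measure on $\R^D$ of mass at most $\lambda$. There are $J=J(D,\lambda,\kappa)$ quadratic sets such that every quadratic set $F$ contains an intersection $F^\circ$ of some of them with $\mu(F\setminus F^\circ)\le\kappa$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:cont}.
\end{IEEEproof}

\subsection{Dynamic Programming over Signatures}
Fix quadratic sets $\mathcal E,F_1,\dots,F_J$. Partition $\Lambda(2B)\setminus\mathcal E$ into at most $2^J$ \emph{cells} according to membership in $F_1,\dots,F_J$. For an option $a\in\mathcal A_l$ and a center $o\in\Lambda(B)$, put
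\[
Y=X_{l,a}-o,\qquad U=Y\,1\{Y\in\mathcal E\}.
\]
The pair $(a,o)$ is \emph{admissible} if $\Pr\{Y\notin\mathcal E\}\le p_0$. Its \emph{signature} is
\begin{equation}\label{eq:sig}
\Big(o+\E U,\ \ \E[UU^{\sf T}],\ \ (\E U)(\E U)^{\sf T},\ \ \big(\Pr\{Y\in\mathcal C\}\big)_{\text{cells }\mathcal C}\Big).
\end{equation}
The constants $J$, $p_0$ and $H_0$ in Algorithm 1 are chosen in Appendix \ref{app:list}. They depend only on the parameters $D,m,\delta$ of Theorem \ref{thm:list}.

\begin{algorithm}
\caption{Candidate List}
\textbf{Step 1:} Enumerate all sets $\mathcal H$ of at most $H_0$ indices, all choices of options on $\mathcal H$, and all restrictions to $\Lambda(2B)$ of quadratic sets $\mathcal E,F_1,\dots,F_J$.\\
\textbf{Step 2:} For each of these, consider choosing one admissible pair for every $l\notin\mathcal H$. By dynamic programming over $l$, find a cheapest choice for each attainable sum of signatures.\\
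\textbf{Step 3:} Output all the resulting selections.
\end{algorithm}

\begin{theorem}[Approximation Scheme for Quadratic Chance Constraints]\label{thm:list}
Fix integers $D,m\ge1$ and $\delta\in(0,1)$. Algorithm 1 runs in time polynomial in $L$, $B$, $M$ and the menu sizes. For every selection $\mathbf a^\star$ and every intersection $A$ of at most $m$ quadratic sets, its output contains a selection $\mathbf a$ with
\[
w(\mathbf a)\le w(\mathbf a^\star),\qquad \Pr\{S_{\mathbf a}\in A\}\ge\Pr\{S_{\mathbf a^\star}\in A\}-\delta .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:list}.
\end{IEEEproof}
The same set $A$ appears on both sides. This is what allows the SINR targets to remain exact.

\subsection{Global Optimality for the SCB Problem}
Define $z(\bv)\in\mathbb C^{K\times K}\cong\R^D$, where $D=2K^2$, by
\[
z_{kk}=\frac{\bh_k^{\sf H}\bv_k}{\sigma_k\sqrt{\gamma_k}},\qquad z_{ki}=\frac{\bh_k^{\sf H}\bv_i}{\sigma_k}\quad(i\ne k).
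\]
Put $q_k(z)=|z_{kk}|^2-\sum_{i\ne k}|z_{ki}|^2$. Then $\Gamma_k\ge\gamma_k$ if and only if $q_k(z(\bv))\ge1$. Moreover, $z(\bv)$ is the sum of the independent contributions of the clusters. Set
\[
\Delta=\frac{\eta}{60L^2\rho nK},\qquad B=\left\lceil\frac{L\sqrt\rho}{\Delta}\right\rceil,\qquad A=\{x:q_k(\Delta x)\ge1-\eta/6,\ \forall k\}.
\]

\begin{algorithm}
\caption{Global SCB Algorithm}
\textbf{Step 1:} The menu of a cluster consists of its beamformers that respect its budgets and whose real coordinates at each RAU $l$ are multiples of $\Delta\sqrt{P_l}$. The cost of an option is its power.\\
\textbf{Step 2:} Draw $M$ channel samples, with $M$ as in (\ref{eq:M}). In each sample, set the channels of a cluster to zero if one of its links violates the bound in (\ref{eq:rho}).\\
\textbf{Step 3:} For each option, divide the contribution of its cluster to $z$ by $\Delta$ and round to $\mathbb Z^D$. Assign to the option the empirical law of this vector.\\
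\textbf{Step 4:} Run Algorithm 1 with $m=K$ and tolerance $\delta/5$. For each listed $\mathbf a$, compute the probability $\widehat\Pr\{S_{\mathbf a}\in A\}$ by convolving the empirical laws.\\
\textbf{Step 5:} Take a cheapest listed $\mathbf a$ with $\widehat\Pr\{S_{\mathbf a}\in A\}\ge1-\epsilon-3\delta/5$, and return its beamformer multiplied by $1+\eta/3$. If there is none, declare infeasibility.
\end{algorithm}

\begin{theorem}[Global Optimality]\label{thm:main}
For every channel distribution and all $\epsilon,\delta,\eta,\beta\in(0,1)$, Algorithm 2 solves $\mathscr P_{\rm SCB}$ with accuracy $(\delta,\eta)$, with probability at least $1-\beta$. The numbers of samples and of arithmetic operations are at most
\[
\left(2L\rho\,\eta^{-1}\log(e/\beta)\right)^{C(K,n,\delta)},
\]
where the exponent depends only on $K$, $n$ and $\delta$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
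\end{IEEEproof}

The next corollary is the direct counterpart of \cite[Theorem 3]{SZL}. It has no assumption on the distribution or on the iterates.

\begin{corollary}[Convergence to the Global Optimum]\label{cor:conv}
For $j\ge2$, let $\bv^{[j]}$ be the output of Algorithm 2 with $\delta=\eta=1/j$ and $\beta=2^{-j}$. If $\mathscr P_{\rm SCB}$ is feasible, then almost surely $\|\bv^{[j]}\|^2\to\OPT$, and the distance from $\bv^{[j]}$ to the set of global optima tends to zero. Otherwise, almost surely all but finitely many runs declare infeasibility.
\end{corollary}
\begin{IEEEproof}
By the Borel--Cantelli lemma, almost surely all but finitely many runs are correct. The returned vectors are bounded. By (\ref{eq:acc}) and the upper semicontinuity of $\Phi$, each accumulation point is feasible and has power at most $\OPT$. Both assertions follow.
\end{IEEEproof}

For Gaussian channels, which include the three Gaussian uncertainty models of \cite[Section II-A]{SZL}, the exponent need not depend on $\delta$.

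\begin{proposition}[Gaussian Channels]\label{prop:gauss}
Suppose that $\bh$ is jointly Gaussian with known mean and covariance. Then $\mathscr P_{\rm SCB}$ can be solved with accuracy $(\delta,\eta)$, with probability at least $1-\beta$, in $(2L\rho\,\eta^{-1}\delta^{-1}\log(e/\beta))^{C(K,n)}$ operations.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:gauss}.
\end{IEEEproof}

\subsection{Complexity Analysis and Discussions}
Convergence alone could also be obtained by exhaustive search on growing samples. The substance of Theorem \ref{thm:main} is that its exponent does not depend on $L$, although the number of variables grows linearly with $L$. The exponent is very large, so this is a complexity result, and we do not propose Algorithm 2 as a practical solver. The bound is polynomial in $\rho$, not in $\log\rho$.

Theorem \ref{thm:list} also applies outside beamforming. With $D=m=1$, it gives an approximation scheme for the chance-constrained knapsack problem that relaxes only the overflow probability. The item sizes may have arbitrary independent distributions on polynomially bounded integers. The exact-capacity schemes of \cite{De} need Bernoulli sizes, a common support of constant size, or bounded kurtosis, although they do not need our bound on the magnitudes.

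\section{Hardness Results}
None of $K$, $n$ and $\delta$ can be removed from the exponent in Theorem \ref{thm:main}. In the following theorem the distribution is given explicitly, all RAUs have one antenna, and the hard instances have polynomially bounded $\rho$.

\begin{theorem}[Necessity of the Three Parameters]\label{thm:hard}
Fix a rational $\epsilon\in(0,1)$. It is NP-hard to solve $\mathscr P_{\rm SCB}$ with accuracy $(\delta,\eta)$ in each of the following settings.
\begin{enumerate}
\item \emph{Many users.} All links are independent, so $n=1$. Each link is either known exactly or Rayleigh, all $\gamma_k=1$, and $\delta,\eta$ are positive constants depending only on $\epsilon$.
\item \emph{Dependent RAUs.} There is one user, $\bh\sim\mathcal{CN}(0,\mathbf R)$, and $\delta,\eta$ are the same constants.
\item \emph{High accuracy.} Here $K=n=1$, the links have finite support, and $\delta,\eta$ are inverse polynomials in the input length.
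\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:hard}.
\end{IEEEproof}
A randomized polynomial-time algorithm for any of these settings would imply $\mathrm{NP}\subseteq\mathrm{BPP}$. The first setting is a case of the partial CSI model of \cite{SZL}. The third shows that Proposition \ref{prop:gauss} does not extend to general distributions.

\section{Conclusions and Future Works}
The SCB problem admits a global optimality guarantee for every channel distribution, with finitely many samples and without convexity or constraint qualifications. For a fixed number of users, cluster size and outage tolerance, the guarantee can be met in time polynomial in the network size and the peak SNR. Freeing any one of these three parameters makes the problem NP-hard.

We have not settled the following questions.
\begin{itemize}
\item Can the dependence on $\rho$ be made polylogarithmic?
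\item Can the running time be reduced to $f(K,n,\delta)$ times a polynomial of absolute degree?
\item Is there a polynomial-time scheme for unbounded $K$ when each user's error is isotropic Gaussian? The instances in Theorem \ref{thm:hard} have unequal error variances across links.
\end{itemize}

\appendices
\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}
On invertible matrices, consider
\[
\Psi(T)=\int\log(1+|Ty|^2)\,d\nu(y)-2R\log|\det T|.
\]
By the assumption on $\nu$ and Hadamard's inequality,
\[
\Psi(T)\ge\sum_{j=1}^D\left[2R\log(1+s^2|Te_j|^2)-R\log|Te_j|^2\right].
\]
Each bracket is bounded below and tends to infinity with $|Te_j|$, so the sublevel sets of $\Psi$ are bounded. Since $\Psi(T)\ge-2R\log|\det T|$, they also stay away from the singular matrices. Hence $\Psi$ has a minimizer $T$. For every symmetric $W$, differentiating $\Psi((I+tW)T)$ at $t=0$ gives
\[
2\tr\Big(W\int\Theta(Ty)\,d\nu(y)\Big)-2R\tr W=0 .
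\]
This proves the lemma.

\section{Proof of Lemma \ref{lem:anti}}\label{app:anti}
We use Esseen's inequality \cite{Ess}. If $\xi_l$ are independent real random variables with independent copies $\xi_l'$, then $\sum_l\xi_l$ lies in any given interval of length one with probability at most
\[
C\Big(\sum_l\E\min\{1,(\xi_l-\xi'_l)^2\}\Big)^{-1/2},
\]
where $C$ is an absolute constant.

\emph{Splitting the sum.} Put $d_l=Y_l-Y_l'$ and $\Theta_l=\E\Theta(d_l)$. Since $\|\Theta(y)\|_F=\tr\Theta(y)\le1$,
\[
\sum_l\|\Theta_l\|_F^2\le\sum_l\E\|\Theta(d_l)\|_F^2\le RD .
\]
Averaging over random signs gives a choice of signs with $\|\sum_l\pm\Theta_l\|_F\le\sqrt{RD}\le R/2$. The signs split the indices into classes $\mathcal I_1,\mathcal I_2$ with $\sum_{l\in\mathcal I_i}\Theta_l\succeq(R/4)I$. By Chebyshev's inequality in the Frobenius norm,
\begin{equation}\label{eq:spread}
\sum_{l\in\mathcal I_i}\Theta(d_l)\succeq(R/8)I,\qquad i=1,2,
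\end{equation}
except with probability at most $64D/R$.

Let $u_i=\sum_{l\in\mathcal I_i}d_l$ and $x=\frac12\sum_l(Y_l+Y_l')$. Let $\mathcal N$ be the set of $z$ with $|q(z)|\le t(|\nabla q(z)|+\|Q\|)$, and put $p=\Pr\{Z\in\mathcal N\}$. The four points $x\pm u_1/2\pm u_2/2$ arise by using either $Y_l$ or $Y_l'$ throughout each class. By two applications of the Cauchy--Schwarz inequality, all four lie in $\mathcal N$ with probability at least $p^4$.

\emph{Four likely inequalities.} Condition on the unordered pairs $\{Y_l,Y_l'\}$, and suppose that (\ref{eq:spread}) holds; this depends only on the pairs. Then $x$ and $g=\nabla q(x)$ are fixed, and the $d_l$ are fixed up to independent uniform signs. For every unit vector $\theta$, (\ref{eq:spread}) gives $\sum_{l\in\mathcal I_i}\min\{1,(\theta\cdot d_l)^2\}\ge R/8$. Put $s=9t$. By Esseen's inequality, for every fixed vector $w$,
\[
\Pr\{|w\cdot u_i|<s|w|\}\le C's/\sqrt R .
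\]
Hence, except with conditional probability at most $4C's/\sqrt R$,
\begin{equation}\label{eq:four}
|g\cdot u_1|\ge s|g|,\quad |u_1^{\sf T}Qu_2|\ge s|Qu_1|,\quad |u_1^{\sf T}Qu_2|\ge s|Qu_2|,\quad |Qu_1|\ge s\|Q\|.
\end{equation}
For the second and third inequalities, condition also on $u_1$ and on $u_2$, respectively. For the fourth, take for $w$ an eigenvector of $Q$ whose eigenvalue has the largest modulus.

\emph{Incompatibility.} Suppose that (\ref{eq:four}) holds and that all four points lie in $\mathcal N$. Put $H=|g|+|Qu_1|+|Qu_2|+\|Q\|$. At each of the points, $|\nabla q|+\|Q\|\le H$, and so $|q|\le tH$. The numbers $g\cdot u_1/2$ and $u_1^{\sf T}Qu_2/2$ are signed averages of the four values of $q$. Therefore
\[
|g\cdot u_1|\le2tH,\qquad|u_1^{\sf T}Qu_2|\le2tH .
\]
By (\ref{eq:four}), each of the four terms of $H$ is at most $2tH/s$. Thus $H\le8H/9$, so $g=0$ and $Q=0$. This is impossible because $q$ is nonconstant. We conclude that $p^4\le64D/R+36C't/\sqrt R$, which proves the lemma.

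\section{Proof of Lemma \ref{lem:cont}}\label{app:cont}
The polynomials of degree at most two form a space of dimension $r=\binom{D+2}{2}$. Consider the sets $F\setminus(F_1\cap\dots\cap F_r)$, where $F,F_1,\dots,F_r$ are quadratic sets. Their VC dimension is bounded in terms of $D$. By the $\varepsilon$-net theorem \cite{HW}, there is a set $S$, of size bounded in terms of $D$ and $\lambda/\kappa$, that meets every such set of $\mu$-measure greater than $\kappa$.

For each $S'\subseteq S$, the polynomials that are nonnegative on $S'$ form a polyhedral cone. It has a generating set whose size is bounded in terms of $r$ and $|S|$. Take the quadratic sets of all these generators, over all $S'$.

Given $F=\{q\ge0\}$, put $S'=S\cap F$. By Carath\'eodory's theorem, $q$ is a nonnegative combination of at most $r$ generators $q_i$ of the cone of $S'$. Then $F^\circ=\bigcap_i\{q_i\ge0\}$ satisfies $S'\subseteq F^\circ\subseteq F$. Thus $F\setminus F^\circ$ misses $S$, and its measure is at most $\kappa$.

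\section{Proof of Theorem \ref{thm:list}}\label{app:list}
\emph{Running time.} Let $F$ be a quadratic set and $r=\binom{D+2}{2}$. Consider the conditions $q\ge0$ on $F\cap\Lambda(2B)$ and $q\le-1$ on $\Lambda(2B)\setminus F$. They form a feasible linear system in the $r$ coefficients of $q$, with integer data bounded by $4B^2$. Apply Cramer's rule to a basic solution and clear denominators. This shows that $F\cap\Lambda(2B)$ is cut out by a polynomial with integer coefficients bounded by $r!(4B^2)^r$. Hence Step 1 has polynomially many cases.

A signature has at most $D+2D^2+2^J$ entries. Each is a multiple of $M^{-2}$ and is bounded by $4B^2$. The partial sums in Step 2 therefore take polynomially many values, and it suffices to store one cheapest partial choice for each.

\emph{Constants.} Put $t=2+2\sqrt D$ and $m'=m2^D$. Choose an integer $R\ge4D$ with $mC(D,t)R^{-1/8}\le\delta/2$, and put $V=2RD$. Let $C_1,C_2$ be the constants below, which depend only on $D$. Choose $\tau\in(0,1]$, put $\lambda=V/\tau^2$, and then choose $p_0\in(0,1/2]$, so that
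\begin{equation}\label{eq:const}
C_2\tau V\le\delta/16,\qquad 2C_1\sqrt{p_0\lambda V}+p_0\lambda\le\delta/16 .
\end{equation}
Finally, put $H_0=\lambda/p_0$ and $J=J(D,\lambda,\delta/(8m'))$.

\emph{Step 1: coordinates.} Write $A=\bigcap_j\{q_j\ge0\}$. If $A$ is empty, we may replace it by $\R^D$. We may then discard constant $q_j$. All sums lie in the finite set $\Lambda(LB)$. By adding a small positive constant to each $q_j$, we arrange that no $q_j$ vanishes on $\Lambda(LB)$, without changing $A\cap\Lambda(LB)$.

Let $\xi$ be a sum of $4RD$ further independent vectors, of which $4R$ are uniform on $\{\pm se_i/2\}$ for each $i$. For sufficiently small $s>0$,
\begin{equation}\label{eq:noise}
\Pr\{S_{\mathbf a}+\xi\in A\}=\Pr\{S_{\mathbf a}\in A\}\quad\text{for every selection }\mathbf a .
\end{equation}
For each summand of $S_{\mathbf a^\star}+\xi$, take the law of its difference with an independent copy. Let $\nu$ be the sum of these laws. It satisfies the hypothesis of Lemma \ref{lem:norm}, which supplies a matrix $T$.

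An invertible linear map preserves the class of quadratic sets and the equality of signature sums. From now on we therefore use the coordinates $Ty$, so that
\begin{equation}\label{eq:iso}
\int\Theta(y)\,d\nu(y)=RI,\qquad \int\min\{1,|y|^2\}\,d\nu(y)\le2RD=V .
\end{equation}
The second relation follows from the first by taking traces. Both $\xi$ and $T$ are used only in the analysis.

\emph{Step 2: smoothing.} Let $Q_j$ be the matrix of the quadratic part of $q_j$, and put
\[
A'=\{z:q_j(z)\ge\|\nabla q_j(z)\|_1+\|Q_j\|,\ \forall j\}.
\]
Expanding the $\ell_1$ norm over sign vectors shows that $A'$ is an intersection of at most $m'$ quadratic sets. By Taylor's formula, the unit ball around any point of $A'$ lies in $A$.

Let $\zeta$ be an independent vector with a fixed smooth density supported in the unit ball, and define $g(z)=\Pr\{z+\zeta\in A'\}$. Then $0\le g\le1_A$, and the derivatives of $g$ of orders one to three have norms at most $C_1=C_1(D)$. By Taylor's formula again, $g(z)=1$ whenever $q_j(z)\ge t(|\nabla q_j(z)|+\|Q_j\|)$ for all $j$. Lemma \ref{lem:anti}, (\ref{eq:noise}) and (\ref{eq:iso}) now give
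\begin{equation}\label{eq:sand}
\E g(S_{\mathbf a^\star}+\xi)\ge\Pr\{S_{\mathbf a^\star}\in A\}-\delta/2,\qquad \E g(S_{\mathbf a}+\xi)\le\Pr\{S_{\mathbf a}\in A\}
\end{equation}
for every selection $\mathbf a$.

\emph{Step 3: the relevant case of the enumeration.} Write $X_l^\star=X_{l,a_l^\star}$, and let $\widetilde X_l$ be an independent copy. By averaging, there is an atom $o_l^\star$ of $X_l^\star$ such that $Y_l^\star=X_l^\star-o_l^\star$ satisfies
\[
\E\min\{1,|Y_l^\star|^2\}\le\E\min\{1,|X_l^\star-\widetilde X_l|^2\}.
\]
Take $\mathcal E=\{y:|y|\le\tau\}$. Put $U_l^\star=Y_l^\star1\{Y_l^\star\in\mathcal E\}$ and $p_l^\star=\Pr\{Y_l^\star\notin\mathcal E\}$. By (\ref{eq:iso}),
\[
\sum_l\E|U_l^\star|^2\le V,\qquad\sum_lp_l^\star\le\lambda .
\]
The set $\mathcal H=\{l:p_l^\star>p_0\}$ thus has at most $H_0$ elements. Let $\mu^\star$ be the sum of the laws of $Y_l^\star$ over $l\notin\mathcal H$, restricted to the complement of $\mathcal E$. Apply Lemma \ref{lem:cont} to $\mu^\star$ with $\kappa=\delta/(8m')$ to obtain $F_1,\dots,F_J$.

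Algorithm 1 examines these sets, together with $\mathcal H$ and the options $a_l^\star$ on $\mathcal H$. The pairs $(a_l^\star,o_l^\star)$, $l\notin\mathcal H$, are admissible. It therefore lists a selection $\mathbf a$ with $w(\mathbf a)\le w(\mathbf a^\star)$ that agrees with $\mathbf a^\star$ on $\mathcal H$ and has the same signature sum. Define $o_l,Y_l,U_l,p_l,\mu$ for this selection in the same way. Admissibility and (\ref{eq:sig}) give
\begin{equation}\label{eq:match}
p_l\le p_0\ \ (l\notin\mathcal H),\qquad\sum_{l\notin\mathcal H}p_l\le\lambda,\qquad\sum_{l\notin\mathcal H}\E|U_l|^2\le V .
\end{equation}

The measures $\mu$ and $\mu^\star$ agree on every cell, and hence on every intersection of the sets $F_i$. Let $F$ be an intersection of at most $m'$ quadratic sets. Intersecting their inner approximations gives $F^\circ\subseteq F$ with
\begin{equation}\label{eq:mu}
\mu(F)\ge\mu(F^\circ)=\mu^\star(F^\circ)\ge\mu^\star(F)-\delta/8 .
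\end{equation}

\emph{Step 4: Gaussian and Poisson approximation.} Put $Z_0=\xi+\sum_{l\in\mathcal H}X_l^\star$. Let $Z_1$ be Gaussian with mean $\sum_{l\notin\mathcal H}(o_l+\E U_l)$ and covariance $\sum_{l\notin\mathcal H}\operatorname{Cov}(U_l)$. By (\ref{eq:sig}), its law is the same for $\mathbf a$ and $\mathbf a^\star$. Let $\Pi_\mu$ be the compound Poisson vector with intensity $\mu$, and take these three vectors independent. We claim that
\begin{equation}\label{eq:approx}
\left|\E g(S_{\mathbf a}+\xi)-\E g(Z_0+Z_1+\Pi_\mu)\right|\le\delta/8 .
\end{equation}
The proof uses only (\ref{eq:match}), so the same bound holds for $\mathbf a^\star$ and $\mu^\star$. All sums in this step are over $l\notin\mathcal H$.

Represent $Y_l=(1-\chi_l)Y_l^{\rm in}+\chi_lY_l^{\rm out}$ with independent ingredients. Here $\chi_l$ is Bernoulli with mean $p_l$, and $Y_l^{\rm in},Y_l^{\rm out}$ have the conditional laws of $Y_l$ inside and outside $\mathcal E$. If $p_l=0$, take $Y_l^{\rm out}=0$. We make three replacements.

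First, replace $(1-\chi_l)Y_l^{\rm in}$ by $U_l'=(1-\chi_l')Y_l^{\rm in}$, where $\chi_l'$ is an independent copy of $\chi_l$. Then $U_l'$ has the law of $U_l$ and is independent of $\chi_lY_l^{\rm out}$. The expected change of the sum has norm at most
\[
\sum_l2p_l(1-p_l)\E|Y_l^{\rm in}|=2\sum_lp_l\E|U_l|\le2\sqrt{p_0\lambda V}.
\]
So $\E g$ changes by at most $2C_1\sqrt{p_0\lambda V}$.

Second, replace the $U_l'$, one at a time, by Gaussian vectors with the same means and covariances. Since $|U_l|\le\tau$, the third absolute central moments of $U_l'$ and of its replacement are at most $C(D)\tau\E|U_l|^2$. In a Taylor expansion around the common mean, the terms of order at most two cancel. So $\E g$ changes in total by at most $C_2\tau V$, with $C_2=C_2(D)$.

Third, following Le Cam \cite{LeCam}, couple $\chi_l$ with a Poisson variable of mean $p_l$ so that they differ with probability at most $p_l^2$. This replaces $\sum_l\chi_lY_l^{\rm out}$ by $\Pi_\mu$, with error at most $\sum_lp_l^2\le p_0\lambda$. The three errors and (\ref{eq:const}) give (\ref{eq:approx}).

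\emph{Step 5: comparison of the jumps.} The measures $\mu$ and $\mu^\star$ have the same total mass $\lambda'$. If $\lambda'>0$, condition on the Poisson number of jumps, and change their law from $\mu^\star/\lambda'$ to $\mu/\lambda'$ one jump at a time. Given $\zeta$, $Z_0$, $Z_1$ and the other jumps, the event defining $g$ says that the current jump lies in a translate of $A'$. By (\ref{eq:mu}), each change loses at most $\delta/(8\lambda')$. The expected number of jumps is $\lambda'$, so
\[
\E g(Z_0+Z_1+\Pi_\mu)\ge\E g(Z_0+Z_1+\Pi_{\mu^\star})-\delta/8 .
\]
This is trivially true when $\lambda'=0$. Combining it with (\ref{eq:sand}) and both instances of (\ref{eq:approx}) gives $\Pr\{S_{\mathbf a}\in A\}\ge\Pr\{S_{\mathbf a^\star}\in A\}-7\delta/8$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Truncate the channel as in Step 2 of Algorithm 2. The clusters remain independent, and by (\ref{eq:rho}) the probability of any event changes by at most $\delta/5$.

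\emph{Rounding.} Let $z_k$ be the $k$-th row of $z$. For the truncated channel, if $\bv$ uses power at most $\alpha^2P_l$ at every RAU $l$, then
\begin{equation}\label{eq:size}
|z_k(\bv)|\le\alpha L\sqrt\rho .
\end{equation}
In particular, the vectors in Step 3 lie in $\Lambda(B)$. Put $e=L\Delta\sqrt{2nK\rho}$. Rounding the real coordinates of $\bv\in\mathcal V$ toward zero onto the grid keeps $\bv$ in $\mathcal V$ and does not increase its power. By (\ref{eq:size}) with $\alpha=\Delta\sqrt{2nK}$, it moves $z_k$ by at most $e$. If $\bv_{\mathbf a}$ is the beamformer of a selection $\mathbf a$, then the $k$-th rows of $z(\bv_{\mathbf a})$ and $\Delta S_{\mathbf a}$ also differ by at most $e$. Since
\begin{equation}\label{eq:lip}
|q_k(z)-q_k(z')|\le(|z_k|+|z_k'|)\,|z_k-z_k'|,
\end{equation}
each of these two roundings changes $q_k$ by at most $3L\sqrt\rho\,e\le\eta/12$.

\emph{Sampling.} The total number of options is $N_{\rm opt}\le L(1+2/\Delta)^{2nK}$. Take
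\begin{equation}\label{eq:M}
M=\left\lceil\left(5L|\Lambda(B)|/\delta\right)^2\log\left(2N_{\rm opt}|\Lambda(B)|/\beta\right)\right\rceil .
\end{equation}
By Hoeffding's inequality and a union bound, with probability at least $1-\beta$ every point probability of every option is estimated to within $\delta/(5L|\Lambda(B)|)$. Assume this event. Total variation distance is subadditive over products, so
\[
\left|\widehat\Pr\{S_{\mathbf a}\in A\}-\Pr\{S_{\mathbf a}\in A\}\right|\le\delta/5\quad\text{for all }\mathbf a .
\]

\emph{A cheap candidate is found.} Suppose that $\bv^\star$ is optimal, and let $\mathbf a^\star$ be its rounding. Whenever $\bv^\star$ meets all targets on the truncated channel, $S_{\mathbf a^\star}\in A$. Hence $\widehat\Pr\{S_{\mathbf a^\star}\in A\}\ge1-\epsilon-2\delta/5$. By Theorem \ref{thm:list}, some listed selection passes the test in Step 5 and has cost at most $\OPT$. In particular, a declaration of infeasibility is correct.

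\emph{The output is accurate.} Suppose that $\mathbf a$ passes the test. If $S_{\mathbf a}\in A$, then $q_k(z(\bv_{\mathbf a}))\ge1-\eta/3$ for all $k$ on the truncated channel. On the true channel, these inequalities therefore hold with probability at least $1-\epsilon-\delta$. The $q_k$ are homogeneous of degree two, and
\[
(1+\eta/3)^2(1-\eta/3)\ge1,\qquad(1+\eta/3)^2\le1+\eta .
\]
So the scaled beamformer satisfies (\ref{eq:acc}).

Finally, $B$, $M$ and $N_{\rm opt}$ obey a bound of the stated form. The convolutions take time polynomial in $L$ and $B$, and Theorem \ref{thm:list} bounds the remaining work.

\section{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}
A real Gaussian variable that lies in $[-r,r]$ with probability at least $4/5$ has mean and standard deviation at most $r$ in modulus. By (\ref{eq:rho}), the bound (\ref{eq:size}) therefore holds in $L^2$ without truncation, with $4n\rho$ in place of $\rho$.

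Use the menus of Algorithm 2 with a step $\Delta$ to be chosen. For each option, compute the mean and covariance of its contribution to $z$, and round their entries to the nearest multiples of $\Delta$. By dynamic programming, keep a cheapest selection for each sum of rounded values. There are $(2L\rho/\Delta)^{C(K,n)}$ such sums.

Let $\bv^\circ$ be the rounding of an optimal $\bv^\star$, and let $\mathbf a$ be the selection kept for the same sum as $\bv^\circ$. Its cost is at most $\OPT$. The means and covariances of $z(\bv_{\mathbf a})$ and $z(\bv^\circ)$ differ entrywise by at most $L\Delta$. For positive semidefinite matrices, $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$ \cite[Theorem X.1.1]{Bhatia}. Hence $z(\bv_{\mathbf a})$ and $z(\bv^\star)$ can be coupled at $L^2$ distance at most $C(K,n)(L\Delta\sqrt\rho+\sqrt{L\Delta})$.

Apply (\ref{eq:lip}) and the inequalities of Cauchy--Schwarz and Markov. For a suitable $\Delta$ that is an inverse polynomial in $L,\rho,1/\eta,1/\delta$, they give
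\[
\Pr\{q_k(z(\bv_{\mathbf a}))\ge1-\eta/3,\ \forall k\}\ge1-\epsilon-\delta/2 .
\]
By sampling, estimate this probability to within $\delta/4$ for all kept selections, with total failure probability at most $\beta$. Return a cheapest one whose estimate is at least $1-\epsilon-3\delta/4$, multiplied by $1+\eta/3$. If there is none, declare infeasibility. As in Appendix \ref{app:main}, this has accuracy $(\delta,\eta)$.

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}
All budgets below equal one. In each setting, we show that it is NP-hard to distinguish the following cases.
\begin{itemize}
\item \emph{Yes:} the problem is feasible.
\item \emph{No:} every $\bv\in\mathcal V$ has success probability less than $1-\epsilon-\delta$, even for the lowered targets $(1-\eta)\gamma_k$.
\end{itemize}
This suffices. In the Yes case, an algorithm of accuracy $(\delta,\eta)$ must return a beamformer. Dividing any $\bv$ that satisfies (\ref{eq:acc}) by $\sqrt{1+\eta}$ puts it in $\mathcal V$ and lowers each SINR by a factor of at most $1+\eta$. So no such $\bv$ exists in the No case.

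In the first two settings, put $a=-\log(1-\epsilon)$, $\eta=10^{-5}$ and $\delta=\frac12[(1-\epsilon)-(1-\epsilon)^{1.06}]$.

\subsection{Many Users}
Minimum vertex cover is NP-hard to approximate within any factor below $7/6$ \cite{Hastad}. It is therefore NP-hard to distinguish graphs with a cover of size at most $t$ from graphs in which every cover has size greater than $1.1t$. By taking disjoint copies, we may assume that $t$ is large. Put $b^2=\lceil t/a\rceil$, so that $b^2\le1.01t/a$.

For each vertex $i$, create a user $i$ with noise power $1$ and two RAUs $i,i'$. User $i$ has gain $1$ from RAU $i$ and an independent $\mathcal{CN}(0,b^2)$ gain from RAU $i'$. For each edge $f=\{i,j\}$, create an RAU $f$ and a user $f$ with noise power $1/2$. User $f$ has gain $1$ from RAUs $i$, $j$ and $f$. All other gains are zero. Let $x_l=(v_{lk})_k\in\mathbb C^K$ be the vector of weights at RAU $l$, so that $|x_l|\le1$.

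\emph{Yes case.} For $i$ in the cover, set $x_i=0$ and $x_{i'}=e_i$. For every other vertex, set $x_i=e_i$ and $x_{i'}=0$. If an edge $f$ has an endpoint $i$ outside the cover, set $x_f=(\sqrt3/2)e_f-e_i/2$, and otherwise set $x_f=e_f$. Each edge user has SINR at least $(3/4)/(1/4+1/2)=1$. Each user in the cover succeeds independently with probability $e^{-1/b^2}$, and the other vertex users always succeed. Hence $\Phi\ge e^{-t/b^2}\ge1-\epsilon$.

\emph{No case.} Call a vertex $i$ \emph{active} if $|x_{ii}|^2\ge1-10^{-4}$. The other entries of $x_i$ then have modulus at most $0.01$. Suppose that both endpoints of $f=\{i,j\}$ are active. The signal power $S$ and interference power $I$ of user $f$ satisfy
\[
S\le(|x_{ff}|+0.02)^2\le|x_{ff}|^2+0.0404,\qquad I\ge\sum_{k\in\{i,j\}}(0.98-|x_{fk}|)_+^2 .
\]
For $u\ge0$ we have $u^2+(0.98-u)_+^2\ge0.98^2/2$. Together with $|x_f|\le1$, this gives $S\le1.0404$ and $S-I\le0.08$. The SINR is thus at most $S/(S+0.42)<0.72$, and user $f$ always fails. We may therefore assume that the inactive vertices form a cover.

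Put $r=\sqrt{1-\eta}$ and $\theta=r-\sqrt{1-10^{-4}}>0$. An inactive user $i$ fails whenever $|x_{ii}+sG|<r$, where $G\sim\mathcal{CN}(0,1)$ and $s=b|x_{i'i}|\le b$. If $s\ge20$, a lower bound on the density over the disc shows that this has probability at least $r^2e^{-4/s^2}/s^2\ge0.98/b^2$. If $s<20$, it has probability at least $\Pr\{|G|<\theta/20\}$, which exceeds $0.98/b^2$ for large $t$. By independence, the success probability is at most
\[
\exp(-0.98\cdot1.1\,t/b^2)\le(1-\epsilon)^{1.06}<1-\epsilon-\delta .
\]
For these instances one may take $\rho=O(b^2\log K)$.

\subsection{Dependent RAUs}
For $\mathbf R\succeq0$, put $m(\mathbf R)=\max\{\bv^{\sf H}\mathbf R\bv:|v_l|\le1,\ \forall l\}$. This is the complex little Grothendieck problem. Bri\"et, Regev and Saket \cite{BRS} proved that $\sqrt{m(\mathbf R)}$ is NP-hard to approximate within any constant factor greater than $\sqrt{\pi/4}$. Also, $\tr\mathbf R\le m(\mathbf R)\le L\tr\mathbf R$. It is therefore NP-hard, given $t\ge\tr\mathbf R$, to distinguish $m(\mathbf R)\ge t$ from $m(\mathbf R)\le0.9t$.

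Take $\gamma_1=1$ and a rational $\sigma_1^2\in[0.99at,at]$. For a target $\gamma$, the success probability is $\exp(-\gamma\sigma_1^2/\bv^{\sf H}\mathbf R\bv)$. In the first case, its maximum for $\gamma=1$ is at least $1-\epsilon$. In the second case, its maximum for $\gamma=1-\eta$ is at most $(1-\epsilon)^{1.06}$. Here one may take $\rho=O(\log(2L))$.

\subsection{High Accuracy}
We reduce from Max-Cut. The encoding of a cut by coincidences of phases resembles the hardness argument for multireference alignment in \cite{BCSZ}. Let the graph have $\ell$ vertices and edge set $E$, with $\ell$ large, and ask whether it has a cut of size at least $t$, where $1\le t\le|E|$. Put
\[
W=\ell^2,\qquad m=2W|E|,\qquad Q=4m^3,\qquad p=m^{-3},\qquad\eta_1=(2Q\ell)^{-2}.
\]
Greedily choose distinct integers $s_{f,w}\in[1,Q/4]$, for $f\in E$ and $1\le w\le W$, such that all their nonzero differences are distinct.

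Create one RAU for each vertex, and take $\gamma_1=\sigma_1=1$. For each edge $f=\{l,l'\}$ with $l<l'$ and each $w$, give $\bar h_l$ the atom $\frac12e^{2\pi\mathrm is_{f,w}/Q}$, and give $\bar h_{l'}$ its negative. Each of the $m$ atoms has probability $p$, and the remaining probability of each link is placed at zero.

Fix $\bv\in\mathcal V$ and a target in $[1-\eta_1,1]$. One atom alone cannot reach the target. Let $c(\bv)$ count the pairs of atoms at different RAUs that reach it together. Three or more atoms occur with probability at most $(pm)^3=p^2$. A given pair occurs alone with probability between $p^2(1-pm)$ and $p^2$, and $c(\bv)\le m^2$. The success probability therefore differs from $p^2c(\bv)$ by at most $p^2$.

\emph{Yes case.} Encode a cut of size at least $t$ by $v_l=\pm1$. Then $c(\bv)\ge Wt$ for the target $1$. The success probability is at least $\phi=p^2(Wt-1)$.

\emph{No case.} Use the target $1-\eta_1$. Two numbers of modulus at most $1/2$ can reach it only if the angle $\varphi$ between them satisfies $\cos^2(\varphi/2)\ge1-\eta_1$. This forces $|\varphi|\le\psi=\pi/(2Q\ell)$.

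Fix RAUs $l\ne l'$. A successful pair of atoms with exponents $s,s'$ satisfies
\[
\arg v_l-\arg v_{l'}+2\pi(s-s')/Q\in\pi\mathbb Z+[-\psi,\psi].
\]
Since $2\psi<2\pi/Q$ and $Q$ is even, this determines $s-s'$ modulo $Q/2$. It thus determines $s-s'$ itself. If this difference is nonzero, at most one pair succeeds. If it is zero, then $\{l,l'\}$ is an edge, at most $W$ pairs succeed, and the phases of $v_l$ and $v_{l'}$ are opposite to within $\psi$.

Because $\ell\psi<\pi$, the edges of the latter kind contain no odd cycle. They lie in a cut, so there are at most $t-1$ of them. Hence $c(\bv)\le W(t-1)+\ell^2/2$, and the success probability is at most $\phi-2p^2$.

\emph{Adjusting the outage level.} For large $\ell$ we have $\phi<1-\epsilon$. Add an RAU whose gain is $\ell+1$ with probability $\pi_0$ and zero otherwise, where $\pi_0+(1-\pi_0)\phi=1-\epsilon$. With weight $1$, it guarantees success whenever its gain is nonzero. The Yes case now has success probability at least $1-\epsilon$. Since $1-\pi_0\ge\epsilon$, the No case has success probability at most $1-\epsilon-2\epsilon p^2$.

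Finally, move each atom by at most $\eta_1/(100\ell)$ to a rational point. This changes the received amplitude by at most $\eta_1/100$. Both cases are then preserved with $\gamma_1=1-\eta_1/4$, $\eta=\eta_1/4$ and $\delta=\epsilon p^2$. One may take $\rho=O(\ell^2)$.

\begin{thebibliography}{99}
\bibitem{SZL} Y.~Shi, J.~Zhang, and K.~B. Letaief, ``Optimal stochastic coordinated beamforming for wireless cooperative networks with CSI uncertainty,'' arXiv preprint, Dec. 2013.
\bibitem{WSCMC} K.-Y. Wang, A.~M.-C. So, T.-H. Chang, W.-K. Ma, and C.-Y. Chi, ``Outage constrained robust transmit optimization for multiuser MISO downlinks: Tractable approximations by conic optimization,'' arXiv:1108.0982.
\bibitem{HYZ} L.~J. Hong, Y.~Yang, and L.~Zhang, ``Sequential convex approximations to joint chance constrained programs: A Monte Carlo approach,'' \emph{Oper. Res.}, vol.~59, 2011.
\bibitem{CLP} Y.~Cui, J.~Liu, and J.-S. Pang, ``Nonconvex and nonsmooth approaches for affine chance-constrained stochastic programs,'' \emph{Set-Valued Var. Anal.}, vol.~30, 2022.
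\bibitem{WJKB} P.~Wang, R.~Jiang, Q.~Kong, and L.~Balzano, ``A proximal DC algorithm for sample average approximation of chance constrained programming,'' \emph{INFORMS J. Comput.}; arXiv:2301.00423.
\bibitem{LJJ} Z.~Li, N.~Jiang, and R.~Jiang, ``Solving chance constrained programs via a penalty based difference of convex approach,'' arXiv:2603.13129, 2026.
\bibitem{LA} J.~Luedtke and S.~Ahmed, ``A sample approximation approach for optimization with probabilistic constraints,'' \emph{SIAM J. Optim.}, vol.~19, 2008.
\bibitem{LCC} W.-C. Li, T.-H. Chang, and C.-Y. Chi, ``Multicell coordinated beamforming with rate outage constraint---Part I: Complexity analysis,'' arXiv:1405.2982.
\bibitem{LY} J.~Li and W.~Yuan, ``Stochastic combinatorial optimization via Poisson approximation,'' in \emph{Proc. STOC}, 2013; arXiv:1211.1149.
\bibitem{DDDMS} C.~Daskalakis, A.~De, I.~Diakonikolas, A.~Moitra, and R.~A. Servedio, ``A polynomial-time approximation scheme for fault-tolerant distributed storage,'' in \emph{Proc. SODA}, 2014; arXiv:1307.3621.
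\bibitem{De} A.~De, ``Boolean function analysis meets stochastic optimization: An approximation scheme for stochastic knapsack,'' in \emph{Proc. SODA}, 2018; arXiv:1712.00918.
\bibitem{KT} J.~T. Kent and D.~E. Tyler, ``Redescending M-estimates of multivariate location and scatter,'' \emph{Ann. Statist.}, vol.~19, 1991.
\bibitem{CTV} K.~Costello, T.~Tao, and V.~Vu, ``Random symmetric matrices are almost surely nonsingular,'' \emph{Duke Math. J.}, vol.~135, 2006.
\bibitem{BKMS} M.~Braverman, G.~Kol, S.~Moran, and R.~R. Saxena, ``Convex set disjointness, distributed learning of halfspaces, and LP feasibility,'' arXiv:1909.03547.
\bibitem{Ess} C.~G. Esseen, ``On the concentration function of a sum of independent random variables,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~9, 1968.
\bibitem{HW} D.~Haussler and E.~Welzl, ``$\varepsilon$-nets and simplex range queries,'' \emph{Discrete Comput. Geom.}, vol.~2, 1987.
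\bibitem{LeCam} L.~Le~Cam, ``An approximation theorem for the Poisson binomial distribution,'' \emph{Pacific J. Math.}, vol.~10, 1960.
\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}. Springer, 1997.
\bibitem{Hastad} J.~H{\aa}stad, ``Some optimal inapproximability results,'' \emph{J. ACM}, vol.~48, 2001.
\bibitem{BRS} J.~Bri\"et, O.~Regev, and R.~Saket, ``Tight hardness of the non-commutative Grothendieck problem,'' \emph{Theory Comput.}, vol.~13, no.~15, 2017.
\bibitem{BCSZ} A.~S. Bandeira, M.~Charikar, A.~Singer, and A.~Zhu, ``Multireference alignment using semidefinite programming,'' in \emph{Proc. ITCS}, 2014.
\end{thebibliography}
\end{document}
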